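\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\renewcommand{\P}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\N}{{\mathcal N}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\Kmin}{K_{\rm min}}
\newcommand{\Kth}{K_{\rm th}}
\newcommand{\GCH}{{\rm GCH}}
\newcommand{\ZFC}{{\rm ZFC}}
\newcommand{\forces}{\Vdash}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Refl}{Refl}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}


\begin{document}

\title{Adding a non-reflecting $\Pi^1_n$-indescribable set}
\author{Claude}
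\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $1\leq n<\omega$ and let $\kappa$ be $\Pi^1_n$-indescribable. We define a forcing which adds a $\square_n(\kappa)$-sequence and a $\Pi^1_n$-indescribable subset of $\kappa$ with no $\Pi^1_n$-indescribable proper initial segment. It preserves every $\Pi^1_n$-indescribable subset of every cardinal, and hence the order of $\kappa$, even when that order is $\kappa^+$. A variant forces $\square_n(\kappa)$ together with the reflection principle $\Refl_n(\kappa)$ from a hypothesis of optimal consistency strength. Forcing results of this kind were previously available for $n=1$. Our theorems answer two questions of Cody, Gitman and Lambie-Hanson and prove an equiconsistency conjectured by Cody.
\end{abstract}

\maketitle

\section{Introduction}

A subset $S$ of an inaccessible cardinal $\kappa$ is \emph{$\Pi^1_n$-indescribable} if each $\Pi^1_n$ statement $\varphi(A)$ true in $V_\kappa$, where $A\subseteq V_\kappa$, \emph{reflects} to some $\alpha\in S$, meaning that $V_\alpha\models\varphi(A\cap V_\alpha)$. When $\kappa$ itself has this property, the sets which lack it form a normal ideal $\Pi^1_n(\kappa)$ \cite{Levy}. Much of the theory of stationary sets has a counterpart for these ideals. Hellsten \cite{Hellsten} developed an analogue of the Mahlo hierarchy, which leads to the $\xi$-$\Pi^1_n$-indescribable cardinals for $\xi\leq\kappa^+$. The analogue of stationary reflection is the principle $\Refl_n(\kappa)$. Call a subset of $\kappa$ \emph{nonreflecting} if none of its proper initial segments is $\Pi^1_n$-indescribable. Then $\Refl_n(\kappa)$ says that $\kappa$ is $\Pi^1_n$-indescribable and all its nonreflecting subsets lie in $\Pi^1_n(\kappa)$. There is also a square principle $\square_n(\kappa)$ \cite{BW,CGL}, recalled in Section \ref{section_preliminaries}.

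In $L$ these principles are well understood. There a $\Pi^1_n$-indescribable cardinal satisfies $\Refl_n(\kappa)$ if it is $\Pi^1_{n+1}$-indescribable, and otherwise it carries a square sequence and a nonreflecting $\Pi^1_n$-indescribable set. This is due to Bagaria, Magidor and Sakai \cite{BMS} and to Brickhill and Welch \cite{BW}. Bagaria and Cody \cite{BC} have recently extended the analysis to all levels below $\kappa^+$.

Less is known about forcing. Assuming $\GCH$, Cody \cite{Cody} added a nonreflecting weakly compact subset to $\kappa$ while preserving the weakly compact cardinals and the $(\alpha+1)$-weak compactness of $\kappa$, for one $\alpha<\kappa^+$ fixed in advance. Cody, Gitman and Lambie-Hanson \cite{CGL} forced $\square_1(\kappa)$ while preserving $\kappa^+$-weak compactness. From a $\Pi^1_2$-indescribable cardinal they also forced $\square_1(\kappa)$ together with $\Refl_1(\kappa)$. These arguments rely on features of weak compactness which fail for $n>1$, and the corresponding problems for $n>1$ were left open in \cite{Cody,CS,CGL}. Our main theorem covers every $n$ and preserves all indescribable sets at once.

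\begin{theorem}\label{theorem_main}
Suppose $1\leq n<\omega$ and $\kappa$ is $\Pi^1_n$-indescribable. There are forcing extensions $V\subseteq W_0\subseteq W_1$, both cofinality-preserving if $\GCH$ holds, with the following properties.
\begin{enumerate}
\item In $W_0$ there is a nonreflecting set $E\subseteq\kappa$ such that $E\cap S$ is $\Pi^1_n$-indescribable for every $S\subseteq\kappa$ which is $\Pi^1_n$-indescribable in $V$.
\item $\square_n(\kappa)$ holds in $W_0$.
\item Let $1\leq m<\omega$ and let $S\in V$ be a subset of a cardinal $\gamma$. Unless $\gamma=\kappa$ and $m>n$, the set $S$ is $\Pi^1_m$-indescribable in $W_0$ if and only if it is so in $V$. For all $\xi\leq\kappa^+$, the cardinal $\kappa$ is $\xi$-$\Pi^1_n$-indescribable in $W_0$ if and only if it is so in $V$.
\item $W_1$ is a ${<}\kappa$-distributive forcing extension of $W_0$, and in $W_1$ the first equivalence in \textup{(3)} holds without exception.
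\end{enumerate}
\end{theorem}

The exception in (3) is unavoidable, because (1) refutes the $\Pi^1_{n+1}$-indescribability of $\kappa$. If $\kappa$ is $\Pi^1_{n+1}$-indescribable in $V$, then $\Refl_n(\kappa)$ holds in $V$, fails in $W_0$ and holds again in $W_1$. This is the resurrection asked for in \cite[Section 6]{Cody} when $n=1$. If the $\Pi^1_n$-indescribable cardinals are stationary in $\kappa$ in $W_0$, as happens when $\kappa$ is $2$-$\Pi^1_n$-indescribable in $V$, then $\square_n(\kappa)$ holds nontrivially in the sense of \cite{CGL}. This answers \cite[Question 8.1]{CGL}.

The same forcing can be adjusted to destroy nonreflecting sets. Following Mekler and Shelah \cite{MS} and Cody \cite{Cody}, call $\kappa$ an \emph{$n$-reflection cardinal} if it carries a proper normal ideal $I\supseteq\Pi^1_n(\kappa)$ such that, for each $S\in I^+$, the set of $\alpha<\kappa$ with $S\cap\alpha$ $\Pi^1_n$-indescribable in $\alpha$ is again in $I^+$.\footnote{In \cite{Cody} the ideal is required to be coherent with the indescribable ideal. We interpret this as containment.}

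\begin{theorem}\label{theorem_reflection}
Suppose $1\leq n<\omega$ and $\kappa$ is an $n$-reflection cardinal. There is a forcing extension, cofinality-preserving if $\GCH$ holds, in which $\square_n(\kappa)$ and $\Refl_n(\kappa)$ both hold. If $\kappa$ is $\Pi^1_{n+1}$-indescribable in $V$, then $\kappa$ is also $\kappa^+$-$\Pi^1_n$-indescribable in the extension.
\end{theorem}

\begin{corollary}\label{corollary_strength}
For $1\leq n<\omega$ the following are equiconsistent, and strictly weaker in consistency strength than a $\Pi^1_{n+1}$-indescribable cardinal.
\begin{enumerate}
\item There is an $n$-reflection cardinal.
\item $\Refl_n(\kappa)$ holds for some $\kappa$.
\item $\Refl_n(\kappa)$ and $\square_n(\kappa)$ both hold for some $\kappa$.
\end{enumerate}
\end{corollary}

Theorem \ref{theorem_reflection} answers \cite[Question 8.2]{CGL}, and for $n=1$ it lowers the hypothesis used there to obtain $\square_1(\kappa)$ with $\Refl_1(\kappa)$. The equiconsistency of (1) and (2) was conjectured in \cite[Section 6]{Cody}; see also \cite[Question 3]{CS}. Bagaria, Magidor and Mancilla \cite{BMM} proved a related theorem for hyperstationary sets in place of indescribable sets.

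The main difficulty for $n>1$ is that threading a generic square sequence must preserve $\Pi^1_n$ statements. We arrange this by adding many decoy threads in advance. Each decoy is made non-indescribable by further generic sets, which have decoys of their own, and so on for $n$ steps. A back-and-forth argument then shows that a genuine thread cannot be told from a decoy with fewer than $n$ blocks of second-order quantifiers.

Several ingredients come from earlier work. Layered generic witnesses analyzed by back-and-forth arguments are in the spirit of Hauser's work on higher-order indescribability \cite{Hauser}, and similar labelled trees are familiar in computable structure theory \cite{AK}. Preparing with the threaded version of a forcing is Kunen's method \cite{Kunen}, as used in \cite{CGL}. The plan of destroying all nonreflecting sets with the help of a reflection ideal is from \cite{MS}. We also use the small embeddings of Holy, L\"ucke and Njegomir \cite{HLN}, and Hamkins' lottery sums and approximation property \cite{Lottery,Hamkins}.

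\section{Preliminaries}\label{section_preliminaries}

Fix $n$ with $1\leq n<\omega$. The $\Pi^1_0$-indescribable sets are the stationary subsets of inaccessible cardinals. We call the unbounded subsets of a nonzero limit ordinal \emph{$\Pi^1_{-1}$-indescribable}. For $k\geq-1$ and a set of ordinals $X$, let
\[\Tr_k(X)=\{\alpha: X\cap\alpha\text{ is $\Pi^1_k$-indescribable in }\alpha\}.\]
We allow $\alpha=\sup X$. The $\Pi^1_k$-indescribability of $X\subseteq\gamma$ is expressed over $V_\gamma$ by a $\Pi^1_{k+1}$ formula, uniformly in inaccessible $\gamma$ \cite[Section 6]{Kanamori}. For $m\geq1$, coding elements of $H_{\gamma^+}$ by subsets of $V_\gamma$ translates $\Pi_m$ statements over $H_{\gamma^+}$ into $\Pi^1_m$ statements over $V_\gamma$ and conversely, again uniformly in $\gamma$. Normal ideals are assumed to contain the bounded sets.

\begin{lemma}\label{lemma_traces}
Let $k\geq0$ and $X,S\subseteq\gamma$.
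\begin{enumerate}
\item If $X$ is $\Pi^1_{k-1}$-indescribable in $\gamma$ and $S\cap\Tr_{k-1}(X)=\emptyset$, then $S$ is not $\Pi^1_k$-indescribable in $\gamma$.
\item $\Tr_k\bigl(X\cup(\Tr_k(X)\cap\gamma)\bigr)=\Tr_k(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), the $\Pi^1_k$ statement that $X$ is $\Pi^1_{k-1}$-indescribable reflects to no point of $S$. For (2), a $\Pi^1_k$ statement which reflects to a point of $\Tr_k(X)$ reflects further to a point of $X$.
\end{proof}

Let $A_0=\kappa$ and $A_{\eta+1}=\Tr_n(A_\eta)\cap\kappa$. For limit $\eta<\kappa^+$, let $A_\eta$ be a diagonal intersection of the earlier sets. Modulo $\Pi^1_n(\kappa)$, these sets do not depend on the enumerations used. The cardinal $\kappa$ is \emph{$\xi$-$\Pi^1_n$-indescribable} if $A_\eta$ is $\Pi^1_n$-indescribable for all $\eta<\xi$; see \cite{Hellsten} and \cite[Section 2]{Cody}.

\begin{definition}[\cite{CGL}]
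A set $C\subseteq\alpha$ is \emph{$n$-club} in $\alpha$ if $\alpha\in\Tr_{n-1}(C)$ and $\Tr_{n-1}(C)\cap\alpha\subseteq C$. The principle $\square_n(\kappa)$ asserts that there is a sequence $\la C_\alpha:\alpha\in\Tr_{n-1}(\kappa)\cap\kappa\ra$ such that
\begin{enumerate}
\item $C_\alpha$ is $n$-club in $\alpha$, and $C_\beta=C_\alpha\cap\beta$ for all $\beta\in\Tr_{n-1}(C_\alpha)\cap\alpha$;
\item there is no \emph{thread}, that is, no $n$-club $C\subseteq\kappa$ such that $C_\beta=C\cap\beta$ for all $\beta\in\Tr_{n-1}(C)\cap\kappa$.
\end{enumerate}
\end{definition}

If $\Refl_n(\kappa)$ holds, then $\Pi^1_n(\kappa)$ itself witnesses that $\kappa$ is an $n$-reflection cardinal \cite[Section 3]{Cody}. In particular this is so when $\kappa$ is $\Pi^1_{n+1}$-indescribable.

\begin{lemma}\label{lemma_upper_bound}
A $\Pi^1_{n+1}$-indescribable cardinal $\kappa$ is $\kappa^+$-$\Pi^1_n$-indescribable and is a limit of $n$-reflection cardinals.
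\end{lemma}

\begin{proof}
The filter dual to $\Pi^1_{n+1}(\kappa)$ is normal and closed under $X\mapsto\Tr_n(X)\cap\kappa$, so it contains every $A_\eta$.

A \emph{derivation} is a sequence of fewer than $\kappa^+$ subsets of $\kappa$ in which each term $Z$ satisfies one of the following: $Z\in\Pi^1_n(\kappa)$; or $Z$ is covered, modulo a bounded set, by a diagonal union of earlier terms; or $\Tr_n(Z)\cap\kappa$ is an earlier term. The sets occurring in derivations form the least normal, possibly improper, ideal $I\supseteq\Pi^1_n(\kappa)$ such that $\Tr_n(Z)\cap\kappa\in I$ implies $Z\in I$. So an inaccessible $\kappa$ is an $n$-reflection cardinal exactly when $\kappa$ occurs in no derivation. This statement is $\Pi_{n+1}$ over $H_{\kappa^+}$, and hence reflects to unboundedly many inaccessibles below $\kappa$.
\end{proof}

\section{Indescribability and forcing}\label{section_forcing}

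Let $\gamma$ be inaccessible, let $\theta$ be a sufficiently large regular cardinal and let $m\geq1$.

\begin{definition}
Let $j:M\to H_\theta$ be elementary, with $M$ transitive. Suppose its critical point $\alpha$ is inaccessible, $j(\alpha)=\gamma$ and $\ran(j)\cap V_\gamma=V_\alpha$. We call $j$ \emph{$m$-sound} if for all $\Pi_m$ formulas $\psi$ and all $x\in (H_{\alpha^+})^M$,
\[H_{\gamma^+}\models\psi(j(x))\quad\Longrightarrow\quad H_{\alpha^+}\models\psi(x).\]
\end{definition}

A \emph{filtration at $\gamma$} is a continuous increasing chain $\la X_\alpha:\alpha<\gamma\ra$ of elementary submodels of $H_\theta$ with $\gamma\in X_0$, $V_\alpha\subseteq X_\alpha$ and $|X_\alpha|=|V_\alpha|+\aleph_0$. Any finitely many prescribed elements of $H_\theta$ can be placed in $X_0$. Let $j_\alpha:M_\alpha\to H_\theta$ invert the transitive collapse of $X_\alpha$. We use normality in the following form: if sets $B_x$, for $x\in\bigcup_\alpha X_\alpha$, lie in a normal ideal on $\gamma$, then so does $\{\alpha:\exists x\in X_\alpha\ (\alpha\in B_x)\}$. The next lemma is a version of \cite[Lemma 4.2]{HLN}.

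\begin{lemma}\label{lemma_sound}
If $\gamma$ is $\Pi^1_m$-indescribable, then for any filtration at $\gamma$, the map $j_\alpha$ is $m$-sound with critical point $\alpha$ for all $\alpha$ outside a set in $\Pi^1_m(\gamma)$.
\end{lemma}

\begin{proof}
Almost every $\alpha$ is inaccessible and satisfies $X_\alpha\cap V_\gamma=V_\alpha$. By normality, almost every $\alpha$ reflects all true $\Pi^1_m$ statements with parameters in $X_\alpha$. For such $\alpha$, each $y\in X_\alpha\cap H_{\gamma^+}$ has a code $A\in X_\alpha$, and $A\cap V_\alpha=j_\alpha^{-1}(A)$ codes $j_\alpha^{-1}(y)$.
\end{proof}

\begin{lemma}\label{lemma_lift}
Let $j:M\to H_\theta$ be $m$-sound as above, and let $\P\in\ran(j)$ be a poset contained in $V_\gamma$. Suppose $G\subseteq\P$ and $\bar G=G\cap V_\alpha\subseteq\P\cap V_\alpha$ are both generic over $V$. Then $j$ lifts to $j:M[\bar G]\to H_\theta^{V[G]}$, and for all $\Pi_m$ formulas $\psi$ and $x\in(H_{\alpha^+})^{M[\bar G]}$,
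\[H_{\gamma^+}^{V[G]}\models\psi(j(x))\quad\Longrightarrow\quad H_{\alpha^+}^{V[\bar G]}\models\psi(x).\]
\end{lemma}

\begin{proof}
We have $j(\P\cap V_\alpha)=\P$ and $j[\bar G]\subseteq G$, so $j$ lifts. If the left side holds, some $p\in\bar G$ forces $\psi(\dot x)$ over $(H_{\alpha^+})^M$, where $\dot x$ is a name for $x$ in that model. In $\ZFC^-$ the forcing relation of a set poset for a $\Pi_m$ formula is $\Pi_m$. By soundness, $p$ forces $\psi(\dot x)$ over $H_{\alpha^+}$. Finally, $H_{\alpha^+}[\bar G]=H_{\alpha^+}^{V[\bar G]}$.
\end{proof}

We write $\bar x=j^{-1}(x)$. If $x=\dot x_G$ with $\dot x\in\ran(j)$, then $\bar x=j^{-1}(\dot x)_{\bar G}$ depends only on $\dot x$ and $\bar G$. Taking $\P\in V_\gamma$ in the last two lemmas shows that forcing of size less than $\gamma$ preserves the $\Pi^1_m$-indescribable subsets of $\gamma$.

Call an Easton-support iteration \emph{standard} if it has the following form. Stage $0$ adds a Cohen real. At each inaccessible $\alpha$ it uses a lottery sum, of rank less than $\alpha^{++}$, of $\alpha$-strategically closed $\alpha^+$-c.c.\ posets. All other stages are trivial. Here a generic for a lottery sum selects one summand and is generic for it, and a poset is $\alpha$-strategically closed if Player II, who moves at even and limit stages, can keep a descending play going for $\alpha$ steps.

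We use the usual factor analysis \cite[Section 7]{Cummings}. The tail after stage $\beta$ is $\lambda$-strategically closed, where $\lambda$ is the next nontrivial stage. For inaccessible $\alpha<\gamma$ we have $\P_\alpha=\P_\gamma\cap V_\alpha$, and $\alpha$ stays inaccessible. The final $V_\alpha$ is that of $V[G_\alpha]$, and its elements have names in $V_\alpha$, so a lifted embedding with critical point $\alpha$ fixes them. Second-order truth in $V_\alpha$ is decided in $V[G_{\alpha+1}]$.

Under $\GCH$ a standard iteration preserves cofinalities. Indeed, if $\nu$ is regular, then all $\nu$-sequences of ordinals are added by the stages ${\leq}\nu$. Let $\mu$ be the supremum of the nontrivial stages ${\leq}\nu$. If $\mu$ is inaccessible, this initial forcing is $\mu^+$-c.c.\ once the summand at $\mu$ is selected. Otherwise it is countable or has size at most $2^\mu=\mu^+\leq\nu$. So no regular cardinal above $\nu$ acquires cofinality $\nu$.

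\begin{lemma}\label{lemma_no_new}
Let $W$ be an extension of $V$ by a standard iteration and let $k\geq0$. If $S\in V$ is a $\Pi^1_k$-indescribable subset of $\gamma$ in $W$, then it is so in $V$.
\end{lemma}

\begin{proof}
This is clear for $k=0$, so let $k\geq 1$. The iteration is Cohen forcing followed by $(\omega+1)$-strategically closed forcing. By \cite[Lemma 13]{Hamkins} it has the $\omega_1$-approximation property: if $X\subseteq V$ is a set in $W$ and $X\cap a\in V$ for all $a$ countable in $V$, then $X\in V$. So for inaccessible $\alpha$, a set $X\subseteq V_\alpha^V$ is in $V$ if and only if $X\cap x\in V_\alpha^V$ for all $x\in V_\alpha^V$. This is first-order in the predicate $V_\alpha^V$. Relativizing quantifiers therefore turns a $\Pi^1_k$ statement of $V$ about $V_\alpha$ into a $\Pi^1_k$ statement of $W$ with this additional predicate, uniformly in inaccessible $\alpha$. Reflect the latter from $\gamma$ to an inaccessible member of $S$.
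\end{proof}

\section{A forcing with decoy threads}\label{section_poset}

In this section $\gamma$ is inaccessible, and \emph{small} means of size at most $\gamma$. We define by simultaneous recursion on rank a set $\N\subseteq H_{\gamma^+}$ of \emph{nodes} and posets $\Q(J)$. Each node $s$ has a \emph{level} in $\{-1,\dots,n\}$ and a small set of \emph{predecessors}, and will index a generic set $D_s\subseteq\gamma$. A set of nodes is \emph{closed} if it contains the root and all predecessors of its members.

\begin{definition}\label{definition_nodes}
The nodes are generated as follows.
\begin{itemize}
\item[(N1)] The \emph{root} $o=0$ has level $n$ and no predecessors. The \emph{thread node} $t=1$ is a \emph{live} child of $o$.
\item[(N2)] Let $s$ be a node and $\xi<\gamma^+$. If $s$ has level at least $1$, then $\la0,s,\xi\ra$ is a \emph{dead} child of $s$. If $s$ is dead, then $\la1,s,\xi\ra$ is a \emph{live} child of $s$.
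\item[(N3)] Let $J$ be small and closed, and let $\dot S\subseteq\gamma\times\Q(J)$ be a name which $\Q(J)$ forces to be nonreflecting. For each $\xi<\gamma^+$, the \emph{name node} $\la2,J,\dot S,\xi\ra$ is a dead node of level $n$. It has no parent, and its set of predecessors is $J$.
\end{itemize}
A child of $s$ has level one less than that of $s$, and its predecessors are $s$ and the predecessors of $s$. We refer to ``live'' and ``dead'' as \emph{labels}. The root has no label.
\end{definition}

Note that dead nodes have level at least $0$, live nodes have only dead children, and $t$ is the only live child of $o$. For $s$ of level $k<n$, the intention is that $D_s$ is $\Pi^1_k$-indescribable just when $s$ is live. The name nodes are needed only for Theorem \ref{theorem_reflection}.

\begin{definition}\label{definition_conditions}
A \emph{precondition} is a triple $p=(\delta,c,d)$ as follows. The \emph{height} $\delta$ is an ordinal less than $\gamma$. The domain of $d$, written $\dom(p)$, is a set of fewer than $\gamma$ nodes which contains $o$ and is closed under parents, and each $d_s$ is a subset of $[1,\delta]$. The sequence $c$ is indexed by the $\Pi^1_{n-1}$-indescribable cardinals $\alpha\leq\delta$. We require:
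\begin{itemize}
\item[(C1)] $c_\alpha$ is a $\Pi^1_{n-1}$-indescribable subset of $\alpha$, and for $\beta\in\Tr_{n-1}(c_\alpha)\cap\alpha$ we have $c_\beta=c_\alpha\cap\beta$ and $\beta\notin d_o$;
\item[(C2)] if $u\in\dom(p)$ has level $k$ and parent $s$, then $\Tr_k(d_u)\cap d_s=\emptyset$;
\item[(C3)] if $u\in\dom(p)$ is a child of $o$, then $c_\beta=d_u\cap\beta$ for all $\beta\in\Tr_{n-1}(d_u)$.
\end{itemize}
For closed $J$ let $p\res J=(\delta,c,d\res J)$. We call $p$ a \emph{condition} if also:
\begin{itemize}
\item[(C4)] if $u\in\dom(p)$ is a child of $\la2,J,\dot S,\xi\ra$, then $p\res J$ is a condition, and it forces $\beta\notin\dot S$ in $\Q(J)$ for all $\beta\in\Tr_{n-1}(d_u)$.
\end{itemize}
For preconditions, $q\leq p$ means that $\delta^q\geq\delta^p$, $c^q\supseteq c^p$, $\dom(q)\supseteq\dom(p)$ and $d^q_s\cap(\delta^p+1)=d^p_s$ for all $s\in\dom(p)$. For closed $K$, the poset $\Q(K)$ consists of the conditions with domain contained in $K$.
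\end{definition}

A generic $H\subseteq\Q(K)$ yields a sequence $\vec c$ and sets $D_s=\bigcup_{p\in H}d^p_s$ for $s\in K$. We write $H\res J=H\cap\Q(J)$. The following lemma will take care of (C4).

\begin{lemma}\label{lemma_C4}
Let $r$ be a precondition. Suppose that whenever $u\in\dom(r)$ is a child of $\la2,J,\dot S,\xi\ra$ and $\beta\in\Tr_{n-1}(d^r_u)$, one of the following holds:
\begin{enumerate}
\item there is a condition $p\geq r$ with $u\in\dom(p)$ and $\beta\leq\delta^p$;
\item if $r\res J$ is a condition, then it forces $\beta\notin\dot S$.
\end{enumerate}
Then $r$ is a condition.
\end{lemma}

\begin{proof}
We verify (C4) by induction on the rank of $u$. The nodes in $J$ have smaller rank, so $r\res J$ is a condition. In case (1) it extends $p\res J$, which forces $\beta\notin\dot S$.
\end{proof}

\begin{lemma}\label{lemma_basic}
Let $J\subseteq K$ be closed and let $H\subseteq\Q(K)$ be generic.
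\begin{enumerate}
\item $\Q(K)$ is $\gamma$-strategically closed. Conditions can be extended to have arbitrarily large height and to have any given node of $K$ in their domain.
\item If $p\in\Q(K)$ and $q\leq p\res J$ is in $\Q(J)$, then $p$ and $q$ are compatible. Thus $\Q(J)$ is a complete subposet of $\Q(K)$.
\item $\Q(K)$ is $\gamma^+$-c.c.
\item If $s\in K$ is live and has level at most $0$, then $D_s$ is stationary in $V[H]$.
\item If $t\in K\setminus J$, then the set of successor ordinals in $D_t$ is not in $V[H\res J]$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each precondition built below, (C4) follows from case (1) of Lemma \ref{lemma_C4}.

(1) At successor stages Player II raises the height by one and changes nothing else. At a limit stage $\lambda<\gamma$, let $\delta_\lambda$ be the supremum of the earlier heights and let $e_\lambda=\{\delta_i:i<\lambda\text{ is a limit stage}\}$. She plays the coordinatewise union of the earlier moves, with height $\delta_\lambda$, adding $c_{\delta_\lambda}=e_\lambda$ if $\delta_\lambda$ is $\Pi^1_{n-1}$-indescribable.

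For limit $i\leq\lambda$ we have $\delta_i\notin d_s$ whenever $s$ entered the domain before stage $i$. This gives (C2) at $\delta_\lambda$, and shows that $d_o\cap e_\lambda=\emptyset$. If $\delta_\lambda$ is inaccessible, then $\lambda=\delta_\lambda$ and $e_\lambda$ is club in $\delta_\lambda$, so every $d_s$ is nonstationary in $\delta_\lambda$. Hence $\delta_\lambda$ never lies in $\Tr_{n-1}(d_s)$, and (C3) and (C4) have no new instances. For (C1), each $\beta\in\Tr_{n-1}(e_\lambda)\cap\delta_\lambda$ is $\delta_i$ for a limit $i$, and then $c_\beta=e_i=e_\lambda\cap\beta$.

Following this strategy produces arbitrarily large heights. A node and its missing ancestors can be added to a domain with value $\emptyset$.

(2) Let $r=(\delta^q,c^q,d^q\cup d^p\res(K\setminus J))$. The requirements on nodes in $J$ hold because $q$ is a condition. For $u\in\dom(p)\setminus J$, all traces of $d_u$ are contained in $\delta^p+1$, where $r$ agrees with $p$. So $r$ is a common extension.

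(3) Since $\gamma^{<\gamma}=\gamma$, the $\Delta$-system lemma shows that among $\gamma^+$ conditions there are two with the same $\delta$ and $c$ which agree on their common domain. Their union is a condition.

(4) The node $s$ has no children. Given a name for a club, build a descending $\omega$-sequence of conditions, with $s$ in their domains, whose heights increase to an ordinal $\delta$ and which force cofinally many ordinals below $\delta$ into the club. Take the union, with height $\delta$, and add $\delta$ to $d_s$ only. As $\delta$ has cofinality $\omega$, this is a condition.

(5) Let $t\in\dom(p)$, let $\sigma$ be a $\Q(J)$-name and let $\beta=\delta^p+1$. Take $q\leq p\res J$ in $\Q(J)$ of height at least $\beta$ which decides whether $\beta\in\sigma$, and form $r$ as in (2). Then $\beta\notin d^r_t$. Adding $\beta$ to $d_t^r$ gives another common extension of $p$ and $q$, since this changes no trace and $\beta$ belongs to no trace. One of the two forces $D_t$ and $\sigma$ to disagree at $\beta$.
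\end{proof}

For small closed $J$ we have $|\Q(J)|=\gamma$. A \emph{$J$-name} is a set $\tau\subseteq V_\gamma\times\Q(J)$, interpreted as $\tau_H=\{x:\exists p\in H\ (x,p)\in\tau\}$. By Lemma \ref{lemma_basic}, $\Q(K)$ does not change $V_\gamma$, and every subset of $V_\gamma$ in the extension has a $J$-name for some small closed $J\subseteq K$. We write $p\forces_K\varphi(\tau)$ if $p$ forces $V_\gamma\models\varphi(\tau)$ in $\Q(K)$. Here $\tau$ may be a finite tuple of names.

\begin{definition}
A closed set $K$ is \emph{rich} if it contains every node whose predecessors all lie in $K$, except possibly for live nodes of level $n-1$.
\end{definition}

For closed $L$, let $K(L)$ consist of the nodes $s$ such that every live node of level $n-1$ among $s$ and its predecessors is in $L$. This is a rich set containing $L$. Put
\[\Kmin=K(\{o\}),\qquad \Kth=K(\{o,t\}).\]

An \emph{embedding} of a closed set $J$ is an injection $\pi:J\to\N$ which fixes $o$, sends children of $s$ to children of $\pi(s)$, and sends each name node $\la2,J',\dot S,\xi\ra$ to a node of the form $\la2,\pi[J'],\pi(\dot S),\xi'\ra$. Here $\pi$ acts on conditions, and hence on names, by renaming coordinates. Embeddings preserve levels but need not preserve labels. Definition \ref{definition_conditions} does not mention labels, so by induction on rank $\pi[J]$ is closed, $\pi:\Q(J)\to\Q(\pi[J])$ is an isomorphism, and $\pi^{-1}$ is an embedding.

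\begin{lemma}\label{lemma_extension}
Let $J\subseteq J_1$ be small and closed, let $K$ be rich and let $\pi:J\to K$ be an embedding.
\begin{enumerate}
\item If $0\leq k<n$ and $\pi$ preserves labels on levels ${\leq}k$, then $\pi$ extends to an embedding $J_1\to K$ which preserves labels on levels ${<}k$.
\item If $\pi$ preserves all labels and $J_1\setminus J$ has no live node of level $n-1$, then $\pi$ extends to a label-preserving embedding $J_1\to K$. The new values can be chosen outside any given small set.
\end{enumerate}
\end{lemma}

\begin{proof}
Treat the nodes of $J_1\setminus J$ in order of rank, always choosing a fresh index $\xi<\gamma^+$. This determines the images of name nodes. For a child we must also choose the label of its image.

In (1), send new children of level at least $k$ to dead nodes, which is possible because their parents have level at least $1$. Let new children of level less than $k$ keep their labels. If such a child is live, then its parent is dead and has level at most $k$. The image of this parent is dead, whether the parent is old or new, so a live child is available.

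In (2), let all new children keep their labels. A new live node has a dead parent, whose image is dead.

In neither case is a new value a live node of level $n-1$, so all values lie in $K$.
\end{proof}

The next lemma is the key to preserving $\Pi^1_n$ statements.

\begin{lemma}\label{lemma_back_and_forth}
Let $0\leq k\leq n$, let $K$ and $K'$ be rich, and let $J\subseteq K$ be small and closed. Suppose the embedding $\pi:J\to K'$ preserves labels on levels ${<}k$. Then for all $\Pi^1_k$ formulas $\varphi$, $J$-names $\tau$ and $p\in\Q(J)$,
\[p\forces_K\varphi(\tau)\iff\pi(p)\forces_{K'}\varphi(\pi(\tau)).\]
\end{lemma}

\begin{proof}
We use induction on $k$. For $k=0$, first-order truth in $V_\gamma$ is absolute, so by Lemma \ref{lemma_basic}(2) both sides are equivalent to $p\forces_J\varphi(\tau)$.

Suppose the lemma holds for some $k<n$. Let $\pi$ preserve labels on levels ${\leq}k$, and let $\varphi$ be $\forall X\,\neg\psi$, where $\psi$ is $\Pi^1_k$. If $p\not\forces_K\varphi(\tau)$, there are a small closed $J_1$ with $J\subseteq J_1\subseteq K$, a condition $q\leq p$ in $\Q(J_1)$ and a $J_1$-name $\sigma$ such that $q\forces_K\psi(\sigma,\tau)$. Extend $\pi$ to $\pi_1:J_1\to K'$ by Lemma \ref{lemma_extension}(1). By induction, $\pi_1(q)\forces_{K'}\psi(\pi_1(\sigma),\pi(\tau))$. Since $\pi_1(q)\leq\pi(p)$, the right side fails. For the converse, apply the same argument to $\pi^{-1}$.
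\end{proof}

\begin{corollary}\label{corollary_absolute}
Let $K\subseteq K'$ be rich and let $H\subseteq\Q(K')$ be generic. Every $\Pi^1_n$ statement about $V_\gamma$ true in $V[H\res K]$ is true in $V[H]$. Consequently, for $m\leq n$, a subset of $\gamma$ which belongs to $V[H\res K]$ and is $\Pi^1_m$-indescribable in $V[H]$ is $\Pi^1_m$-indescribable in $V[H\res K]$.
\end{corollary}

\begin{proof}
Apply Lemma \ref{lemma_back_and_forth} to inclusion maps. The second assertion follows because the two models have the same $V_\gamma$.
\end{proof}

\begin{lemma}\label{lemma_definable}
Let $K$ be $\Kth$ or $\N$. The following hold over $H_{\gamma^+}$, with parameter $V_\gamma$, by formulas independent of $\gamma$.
\begin{enumerate}
\item The set of nodes, with its levels and labels, is $\Delta_1$. So are the relation ``$J$ is a small closed subset of $K$'' and the function $J\mapsto\Q(J)$ on such sets.
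\item If $\varphi$ is $\Pi^1_m$ with $m\geq1$, then ``$J\subseteq K$ is small and closed, $p\in\Q(J)$, $\tau$ is a $J$-name and $p\forces_K\varphi(\tau)$'' is $\Pi_m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider transitive models $N\in H_{\gamma^+}$ of $\ZFC^-$ which contain $V_\gamma$ and in which every set has size at most $\gamma$. Every element of $H_{\gamma^+}$ lies in such an $N$. If $J\in N$, then $N$ contains all partial functions from $J$ to $V_\gamma$ of size less than $\gamma$. Also, $N$ correctly computes the forcing relation of each of its posets for first-order statements about $V_\gamma$, such as the statement that a subset of $\gamma$ is nonreflecting. By induction on rank, Definitions \ref{definition_nodes} and \ref{definition_conditions} are therefore absolute to $N$. Quantifying over some or all such $N$ proves (1), and shows that the relation in (2) is $\Delta_1$ when $\varphi$ is first-order.

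Now $p\forces_K\forall X\,\psi(X,\tau)$ if and only if $p\forces_K\psi(\sigma,\tau)$ for all small closed $J_1$ with $J\subseteq J_1\subseteq K$ and all $J_1$-names $\sigma$. By the maximal principle and the $\gamma^+$-c.c., the same holds with existential quantifiers on both sides. Thus (2) follows by induction on the quantifier prefix.
\end{proof}

\section{Adding a nonreflecting $\Pi^1_n$-indescribable set}\label{section_main}

Let $\kappa$ be inaccessible. We consider two standard iterations $\P_\kappa$. At an inaccessible $\alpha<\kappa$, apply Section \ref{section_poset} at $\alpha$ in $V[G_\alpha]$.
\begin{itemize}
\item The \emph{simple iteration} forces with $\Q(\Kth)$.
\item The \emph{lottery iteration} forces with the lottery sum of all $\Q(K)$ such that $K$ is rich and $t\in K$.
\end{itemize}
Until the proof of Theorem \ref{theorem_main}, $\P_\kappa$ may be either one. Let $K_\alpha$ be the rich set used at stage $\alpha$, let $H_\alpha\subseteq\Q(K_\alpha)$ be the generic, and let $\vec c^{\,\alpha}$ and $D^\alpha_s$ be the objects it adds. As usual, choosing a generic with some property abbreviates passing to a condition which forces it.

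Call an inaccessible $\alpha\leq\kappa$ \emph{faithful} if $\P_\alpha$ forces the following for all rich $K$ at $\alpha$.
\begin{itemize}
\item[(F)] Suppose $s\in K$ is live of level $k$, where $k\leq n-2$ or $s=t$. If $\alpha$ is $\Pi^1_k$-indescribable in $V$, then $\Q(K)$ forces that $D_s$ is $\Pi^1_k$-indescribable.
\end{itemize}
We will show that every inaccessible $\alpha\leq\kappa$ is faithful. If $\alpha<\kappa$ is faithful, then
\begin{equation}\label{equation_dead}
\alpha\notin\Tr_k(D^\alpha_u)\quad\text{for every dead $u\in K_\alpha$ of level $k<n$.}
\end{equation}
Otherwise $\alpha$ is $\Pi^1_k$-indescribable in $V$ by Lemma \ref{lemma_no_new}. The live child $v=\la1,u,0\ra$ is in $K_\alpha$, and $D^\alpha_v$ is $\Pi^1_{k-1}$-indescribable by (F). This contradicts (C2) and Lemma \ref{lemma_traces}(1).

We next define master conditions. Let $j$ be $1$-sound with faithful critical point $\alpha$, where $j(\alpha)=\gamma\leq\kappa$ and $\P_\gamma\in\ran(j)$. Lift $j$ through $G_\gamma$ by Lemma \ref{lemma_lift}. Let $J\in\ran(j)$ be a small closed set at $\gamma$ in $V[G_\gamma]$. By Lemmas \ref{lemma_lift} and \ref{lemma_definable}(1), $\bar J$ is a small closed set at $\alpha$ in $V[G_\alpha]$, the map $j$ preserves levels and labels, and $j(\Q(\bar J))=\Q(J)$. Suppose $\pi:\bar J\to K_\alpha$ is a label-preserving embedding in $V[G_\alpha]$.

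In $V[G_\gamma]$, define $\m=\m(j,J,\pi)$ to have height $\alpha$ and domain $j[\bar J]$, with
\[d_{j(s)}=\begin{cases}D^\alpha_{\pi(s)}\cup\{\alpha\}&\text{if $s$ is live,}\\ D^\alpha_{\pi(s)}&\text{otherwise.}\end{cases}\]
Its $c$-part is $\vec c^{\,\alpha}$, extended by $c_\alpha=D^\alpha_t$ if $\alpha$ is $\Pi^1_{n-1}$-indescribable in $V[G_\gamma]$. When $\pi$ is the inclusion map we write $\m(j,J)$.

\begin{lemma}\label{lemma_master}
The triple $\m$ is a precondition, and $\m\leq j(q)$ whenever $q\in\Q(\bar J)$ and $\pi(q)\in H_\alpha$. It is a condition provided that the following holds.
\begin{itemize}
\item[$(*)$] If $u\in\dom(\m)$ is a live child of $\la2,J',\dot S,\xi\ra$, $\alpha\in\Tr_{n-1}(d_u)$ and $\m\res J'$ is a condition, then $\m\res J'$ forces $\alpha\notin\dot S$.
\end{itemize}
Any condition below all these $j(q)$ forces $\tau\cap V_\alpha=\pi(\bar\tau)_{H_\alpha}$ for each $J$-name $\tau\in\ran(j)$.
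\end{lemma}

\begin{proof}
Since $j$ fixes $V_\alpha$ pointwise, $j(q)$ is obtained from $q$ by renaming each coordinate $s$ as $j(s)$. So $\m\leq j(q)$ when $\pi(q)\in H_\alpha$.

The instances of (C1)--(C3) at ordinals below $\alpha$ are inherited from $H_\alpha$. If $c_\alpha$ is defined, it is $\Pi^1_{n-1}$-indescribable by Lemma \ref{lemma_no_new} and (F), and the rest of (C1) follows from (C2) and (C3) for $t$ in $H_\alpha$. For (C2) at $\alpha$, note that $\alpha\in d_s$ only if $s$ is live. The children of such an $s$ are dead, so \eqref{equation_dead} applies. For (C3) at $\alpha$, a dead child of $o$ is covered by \eqref{equation_dead}. The only other child is $t$, which $\pi$ and $j$ fix, and $c_\alpha$ was chosen to agree with it.

Now apply Lemma \ref{lemma_C4}. For $\beta<\alpha$, case (1) is witnessed by some $j(q)$, by the genericity of $H_\alpha$. For $\beta=\alpha$, the node $u$ is live by \eqref{equation_dead}, and $(*)$ gives case (2).

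Finally, let $x\in V_\alpha$. Some $q\in\Q(\bar J)$ with $\pi(q)\in H_\alpha$ decides whether $x\in\bar\tau$, and $j(q)$ decides whether $x\in\tau$ in the same way.
\end{proof}

\begin{lemma}\label{lemma_step}
Let $K$ denote $\Kth$, or, for the lottery iteration, either $\Kth$ or $\N$. Let $\gamma\leq\kappa$ be inaccessible and let $\varphi$ be $\Pi^1_m$, where $m\geq1$. Suppose $p\in\P_\gamma$ forces that $\dot J\subseteq K$ is small and closed, $\dot q\in\Q(\dot J)$, $\dot\tau$ is a $\dot J$-name and $\dot q\forces_K\varphi(\dot\tau)$. Let $j$ be $m$-sound with faithful critical point $\alpha$, where $j(\alpha)=\gamma$ and $\P_\gamma,p,\dot J,\dot q,\dot\tau\in\ran(j)$.

Then there is a generic $G_\gamma$ containing $p$ such that $\bar J\subseteq K_\alpha$, $\bar q\in H_\alpha$ and $V_\alpha\models\varphi(\bar\tau_{H_\alpha})$ in $V[G_\gamma]$. Hence $\m(j,J)$, if it is a condition, extends $q$ and forces that $\varphi(\tau)$ reflects to $\alpha$.
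\end{lemma}

\begin{proof}
We have $p\in\P_\gamma\cap V_\alpha=\P_\alpha$. Let $G_\alpha$ contain $p$. By Lemmas \ref{lemma_lift} and \ref{lemma_definable}, in $V[G_\alpha]$ we have $\bar J\subseteq K$ and $\bar q\forces_K\varphi(\bar\tau)$, with $K$ now computed at $\alpha$. Choose $K_\alpha=K$ and $H_\alpha\ni\bar q$, and extend to $G_\gamma$. The later stages do not change $V_{\alpha+1}$. The last assertion follows from Lemma \ref{lemma_master}.
\end{proof}

\begin{theorem}\label{theorem_preservation}
Every inaccessible $\gamma\leq\kappa$ is faithful. Moreover, if $m\geq1$ and $S\subseteq\gamma$ is $\Pi^1_m$-indescribable in $V$, then the following hold.
\begin{enumerate}
\item $\P_\gamma*\dot\Q(\Kth)$ forces that $S\cap D_s$ is $\Pi^1_m$-indescribable for every live $s\in\Kth$.
\item If $m=n$, then $\P_\gamma*\dot\Q(\Kmin)$ forces that $S\cap D_o$ is $\Pi^1_n$-indescribable.
\end{enumerate}
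\end{theorem}

\begin{proof}
Assume inductively that all inaccessibles below $\gamma$ are faithful.

Suppose (1) fails. Then there are $\varphi,p,\dot J,\dot q,\dot\tau$ as in Lemma \ref{lemma_step} with $K=\Kth$, and a name $\dot s$ for a live node in $\dot J$, such that $(p,\dot q)$ forces that $\varphi(\tau)$ reflects to no point of $S\cap D_s$. By Lemma \ref{lemma_sound}, take an $m$-sound $j$ with critical point $\alpha\in S$ and with all these objects in its range. Take $G_\gamma$ from Lemma \ref{lemma_step}. No name node has a live child in $\Kth$, so $(*)$ is vacuous and $\m(j,J)$ is a condition. It extends $q$, forces that $\varphi(\tau)$ reflects to $\alpha$, and puts $\alpha$ into $D_s$. This is a contradiction.

Suppose (2) fails. Choose a counterexample in the same way, now with $J\subseteq\Kmin$, such that $q$ forces in $\Q(\Kmin)$ that $\varphi(\tau)$ holds and reflects to no point of $S\cap D_o$. By Lemma \ref{lemma_back_and_forth}, $q\forces_{\Kth}\varphi(\tau)$. So we obtain $j$, $\alpha\in S$ and $G_\gamma$ as before. Let $\m'$ result from $\m(j,J)$ by adding $\alpha$ to $d_o$. Every node of level $n-1$ in $J$ is dead. By \eqref{equation_dead}, $\m'$ therefore still satisfies (C2), and (C4) has no instances at $\alpha$. Clauses (C1) and (C3) are unaffected. Also $\m'\leq j(r)$ for all $r\in H_\alpha\res\bar J$, so $\m'$ is a condition by Lemma \ref{lemma_C4}. It extends $q$ in $\Q(\Kmin)$, and by Lemma \ref{lemma_master} it forces that $\varphi(\tau)$ reflects to $\alpha\in S\cap D_o$. This is a contradiction.

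It remains to prove (F) at $\gamma$. For $k\leq0$ it is Lemma \ref{lemma_basic}(4). Let $k\geq1$ and work in $V[G_\gamma]$. Suppose $q\in\Q(K)$ forces that some $\Pi^1_k$ statement $\varphi(\tau)$ holds and reflects to no point of $D_s$. What $q$ forces is itself a $\Pi^1_k$ statement about $\tau$ and $D_s$. Let $J\subseteq K$ be a small closed set such that $s\in J$, $q\in\Q(J)$ and $\tau$ is a $J$-name. By Lemma \ref{lemma_extension}(1), the identity on $J\cap\{o,t\}$ extends to an embedding $\pi:J\to\Kth$ which preserves labels on levels less than $n-1$. Then $\pi(s)$ is live. Since $k\leq n-1$, Lemma \ref{lemma_back_and_forth} shows that $\pi(q)$ forces in $\Q(\Kth)$ that $D_{\pi(s)}$ is not $\Pi^1_k$-indescribable. This contradicts (1) with $S=\gamma$ and $m=k$.
\end{proof}

\begin{lemma}\label{lemma_square}
In $V[G_\kappa]$, let $K\subseteq K'$ be rich sets at $\kappa$ with $t\in K'\setminus K$, and let $H\subseteq\Q(K')$ be generic. If $D_t$ is $\Pi^1_n$-indescribable in $V[G_\kappa][H]$, then $\square_n(\kappa)$ holds in $V[G_\kappa][H\res K]$.
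\end{lemma}

\begin{proof}
Let $C_\alpha=c_\alpha\cup(\Tr_{n-1}(c_\alpha)\cap\alpha)$, where $\vec c$ is added by $H\res K$. By (C1) and Lemma \ref{lemma_traces}(2), this is a coherent sequence of $n$-clubs. Suppose $C$ is a thread in $V[G_\kappa][H\res K]$. By Corollary \ref{corollary_absolute}, $C$ is still $\Pi^1_{n-1}$-indescribable in $V[G_\kappa][H]$. There $\kappa$ is $\Pi^1_n$-indescribable, so unboundedly many $\alpha<\kappa$ lie in $\Tr_{n-1}(C)\cap\Tr_{n-1}(D_t)$. For these $\alpha$ we have $C\cap\alpha=C_\alpha$ and $D_t\cap\alpha=c_\alpha$. Hence $C$ and $D_t$ contain the same successor ordinals, contrary to Lemma \ref{lemma_basic}(5).
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem_main}]
Let $\P_\kappa$ be the simple iteration and let $G*H$ be generic for $\P_\kappa*\dot\Q(\Kth)$. Put
\[W_0=V[G][H\res\Kmin],\qquad W_1=V[G][H].\]
Both are extensions by standard iterations, so they preserve cofinalities under $\GCH$. Both have the same ${<}\kappa$-sequences of ordinals as $V[G]$, so $W_1$ is a ${<}\kappa$-distributive extension of $W_0$.

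Let $E=D_o$. If $\alpha<\kappa$ is $\Pi^1_n$-indescribable, then $E\cap\alpha$ is disjoint from $\Tr_{n-1}(c_\alpha)$ by (C1). So $E$ is nonreflecting by Lemma \ref{lemma_traces}(1), and (1) follows from Theorem \ref{theorem_preservation}(2). Clause (2) follows from Theorem \ref{theorem_preservation}(1) and Lemma \ref{lemma_square}.

By Lemma \ref{lemma_no_new}, no set in $V$ becomes $\Pi^1_m$-indescribable in $W_0$ or $W_1$. Conversely, let $S\subseteq\gamma$ be $\Pi^1_m$-indescribable in $V$.

\textsc{Case 1.} If $\gamma<\kappa$, then $S$ remains $\Pi^1_m$-indescribable in $V[G_{\gamma+1}]$ by Theorem \ref{theorem_preservation}(1), and the later stages do not change $V_{\gamma+1}$.

\textsc{Case 2.} If $\gamma>\kappa$, then $S$ is preserved because the forcing has size less than $\gamma$.

\textsc{Case 3.} If $\gamma=\kappa$, then $S$ is $\Pi^1_m$-indescribable in $W_1$ by Theorem \ref{theorem_preservation}(1). For $m\leq n$ it is so in $W_0$ by Corollary \ref{corollary_absolute}.

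Finally, the forcing is $\kappa^+$-c.c., so $\kappa^+$ is preserved. By what we have just shown, the sequence $\la A_\eta:\eta<\kappa^+\ra$ computed in $V$ satisfies its defining recursion in $W_0$, and the same terms are $\Pi^1_n$-indescribable in both models. This completes (3) and (4).
\end{proof}

\section{Square together with reflection}\label{section_reflection}

Let the ideal $I$ witness that $\kappa$ is an $n$-reflection cardinal, and let $\P_\kappa$ be the lottery iteration. We now wish to give name nodes live children at $\kappa$, so the requirement $(*)$ is no longer vacuous.

Fix a filtration $\la X_\alpha:\alpha<\kappa\ra$ with $\P_\kappa\in X_0$, and let $X$ be its union. Call $\alpha$ \emph{good} if $j_\alpha$ is $n$-sound with critical point $\alpha$. By Lemma \ref{lemma_sound}, all $\alpha$ outside a set in $I$ are good. For good $\alpha$, lift $j_\alpha$ and write $x^\alpha=j_\alpha^{-1}(x)$ and $\m_\alpha(J)=\m(j_\alpha,J)$.

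\begin{lemma}\label{lemma_key}
For all good $\alpha$ outside a set in $I$, the poset $\P_\kappa$ forces the following: if $J\in\ran(j_\alpha)$ is small and closed and $J^\alpha\subseteq K_\alpha$, then $\m_\alpha(J)$ is a condition.
\end{lemma}

\begin{proof}
Consider the triples $x=(p,\dot s,\rho)\in X$ such that $p\in\P_\kappa$ forces $\dot s$ to be a name node $\la2,J,\dot S,\xi\ra$ at $\kappa$ of rank $\rho$. Let $B_x$ be the set of good $\alpha$ such that $x\in X_\alpha$ and some extension of $p$ forces:
\begin{itemize}
\item[$(\dagger)$] $J^\alpha\subseteq K_\alpha$, $\m_\alpha(J)$ is a condition, and some extension of $\m_\alpha(J)$ in $\Q(J)$ forces $\alpha\in\dot S$.
\end{itemize}

Suppose that in some $V[G]$ the conclusion of the lemma fails for a good $\alpha$ and a set $J$. By Lemma \ref{lemma_master}, some name node $s\in J\cap\ran(j_\alpha)$ satisfies $(\dagger)$. This node has a name $\dot s\in X_\alpha$ and its rank $\rho$ is in $X_\alpha$. By elementarity, some $p\in G_\alpha$ forces that $\dot s$ is a name node of rank $\rho$. Thus
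\begin{equation}\label{equation_failure}
\text{$\alpha\in B_{(p,\dot s,\rho)}$ for some triple in which $\rho$ is the rank of a member of $J$.}
\end{equation}
By normality it suffices to show that every $B_x$ is in $I$.

Suppose not, and take $x=(p,\dot s,\rho)$ with $B_x\in I^+$ and $\rho$ least. We work below $p$, write $\dot s=\la2,J,\dot S,\xi\ra$, and put $L=J\cup\{t\}$. We will find a condition forcing that $\dot S$ reflects.

Fix a name in $X$ for a surjection $f:\kappa\to\Q(L)$. For large enough good $\alpha$, the function $f^\alpha$ maps $\alpha$ onto $\Q(L^\alpha)$. For each such $\alpha\in B_x$, choose $p_\alpha\leq p$, $\zeta_\alpha<\kappa$ and $\eta_\alpha<\alpha$ so that:
\begin{itemize}
\item[(i)] $p_\alpha$ forces $(\dagger)$, with $f(\zeta_\alpha)$ as the extension of $\m_\alpha(J)$;
\item[(ii)] $p_\alpha\res\alpha$ forces that $p_\alpha(\alpha)$ selects a rich set $K_\alpha\supseteq L^\alpha$ and a condition $r_\alpha\in\Q(K_\alpha)$ with $r_\alpha\res L^\alpha=f^\alpha(\eta_\alpha)$.
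\end{itemize}
The pair $(p_\alpha\res\alpha,\eta_\alpha)$ lies in $V_\alpha$. By normality it has a constant value $(p^*,\eta)$ on some $B\subseteq B_x$ in $I^+$. Since $\Tr_n(B)\cap\kappa\in I^+$, we can fix a good $\beta<\kappa$ such that:
\begin{itemize}
\item[(iii)] $B\cap\beta$ is $\Pi^1_n$-indescribable in $\beta$;
\item[(iv)] $p_\alpha\in\P_\beta$ and $\zeta_\alpha<\beta$ for all $\alpha\in B\cap\beta$;
\item[(v)] $\beta\notin B_y$ for all triples $y$ whose last coordinate is less than $\rho$.
\end{itemize}
Here (iv) holds on a club, and (v) holds outside a set in $I$ by normality and the minimality of $\rho$. In $V[G_\beta]$, let $K^*=K(L^\beta)$.

\medskip\noindent\textsc{Claim.} \emph{$p^*$ forces in $\P_\beta$ that $f^\beta(\eta)$ forces in $\Q(K^*)$ that $\dot S^\beta$ is $\Pi^1_n$-indescribable in $\beta$.}
\medskip

Suppose not. Then there are $p'\leq p^*$ in $\P_\beta$, a $\Pi^1_n$ formula $\varphi$ and names for objects $J_1,q,\tau$ such that $p'$ forces the following. The set $J_1$ is small and closed, $L^\beta\subseteq J_1\subseteq K^*$, $\tau$ is a $J_1$-name, $q\leq f^\beta(\eta)$ is in $\Q(J_1)$, and $q$ forces in $\Q(K^*)$ that $\varphi(\tau)$ holds and reflects to no point of $\dot S^\beta$.

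By (iii) and Lemma \ref{lemma_sound}, take an $n$-sound embedding $i$ with critical point $\alpha\in B\cap\beta$ and $i(\alpha)=\beta$. We arrange that its range contains $\P_\beta$, $p'$, these names, and the chain $\la j_\beta^{-1}[X_\nu]:\nu<\beta\ra$. This chain is continuous, has union $M_\beta$, and consists of sets of size less than $\beta$. Hence $\ran(i)\cap M_\beta=j_\beta^{-1}[X_\alpha]$. It follows that $i(M_\alpha)=M_\beta$ and
\[j_\beta\circ i\res M_\alpha=j_\alpha.\]
The same identity holds for the lifted maps, since they are defined on names. Bars will denote preimages under $i$.

Note that $p'\in\P_\alpha$ extends $p_\alpha\res\alpha$. Take $G_\alpha\ni p'$ and work in $V[G_\alpha]$, with $K_\alpha$ and $r_\alpha$ as in (ii). The set $\bar J_1\setminus L^\alpha$ has no live node of level $n-1$. By Lemma \ref{lemma_extension}(2), the identity on $L^\alpha$ extends to a label-preserving embedding $\pi:\bar J_1\to K_\alpha$ whose new values avoid $\dom(r_\alpha)$. Then
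\[\pi(\bar q)\leq f^\alpha(\eta)=r_\alpha\res L^\alpha=r_\alpha\res\pi[\bar J_1],\]
so $\pi(\bar q)$ and $r_\alpha$ are compatible by Lemma \ref{lemma_basic}(2). Extend $G_\alpha$ to a generic $G\subseteq\P_\kappa$ such that $p_\alpha\in G$ and $\pi(\bar q)\in H_\alpha$.

By Lemma \ref{lemma_back_and_forth} at $\beta$, we have $q\forces_\N\varphi(\tau)$. By Lemmas \ref{lemma_lift} and \ref{lemma_definable}, $\bar q\forces_\N\varphi(\bar\tau)$ in $V[G_\alpha]$. By Lemma \ref{lemma_back_and_forth} at $\alpha$, we get $\pi(\bar q)\forces_{K_\alpha}\varphi(\pi(\bar\tau))$. Therefore $V_\alpha\models\varphi(\pi(\bar\tau)_{H_\alpha})$.

In $V[G_\beta]$, let $\m=\m(i,J_1,\pi)$. The restriction $\m\res J^\beta=\m(i,J^\beta)$ belongs to $M_\beta[G_\beta]$, because its domain is a subset of $J^\beta$ of size less than $\beta$ and its values lie in $V_\beta$. As $j_\beta\circ i$ agrees with $j_\alpha$ on $J^\alpha$, we have $j_\beta(\m\res J^\beta)=\m_\alpha(J)$. By (i), (iv) and elementarity, $\m\res J^\beta$ is a condition, and $f^\beta(\zeta_\alpha)$ is an extension of it in $\Q(J^\beta)$ which forces $\alpha\in\dot S^\beta$.

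Every live child of a name node which lies in $K^*$ lies in $J^\beta$. So $(*)$ for $\m$ follows from (C4) for $\m\res J^\beta$. By Lemma \ref{lemma_master}, $\m$ is a condition which extends $q$ and forces that $\varphi(\tau)$ reflects to $\alpha$. By Lemma \ref{lemma_basic}(2), it is compatible with $f^\beta(\zeta_\alpha)$. This contradicts the choice of $q$ and proves the Claim.

\medskip
Now take a generic $G\ni p^*$ with $K_\beta=K^*$ and $f^\beta(\eta)\in H_\beta$. All members of $J$ have rank less than $\rho$, so $\m_\beta(J)$ is a condition by \eqref{equation_failure} and (v). By Lemma \ref{lemma_master} it forces $\dot S\cap\beta=(\dot S^\beta)_{H_\beta}$, and by the Claim this set is $\Pi^1_n$-indescribable in $\beta$. This contradicts (N3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem_reflection}]
If $\kappa$ is $\Pi^1_{n+1}$-indescribable, let $m=n+1$ and take $I=\Pi^1_n(\kappa)$. Otherwise let $m=n$. Let $G*H$ be generic for $\P_\kappa*\dot\Q(\N)$.

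We first show that $D_s$ is $\Pi^1_m$-indescribable in $V[G][H]$ for every live node $s$. If not, fix a counterexample $\varphi,p,\dot J,\dot q,\dot\tau,\dot s$ as in the proof of Theorem \ref{theorem_preservation}(1), with $K=\N$ and $S=\kappa$. Take a filtration with these objects and $\P_\kappa$ in $X_0$. One of the proper ideals $I$ and $\Pi^1_m(\kappa)$ contains the other. So some good $\alpha$ satisfies the conclusion of Lemma \ref{lemma_key} and has $j_\alpha$ $m$-sound. For the generic given by Lemma \ref{lemma_step}, $\m_\alpha(J)$ is then a condition. It extends $q$ and forces that $\varphi(\tau)$ reflects to $\alpha\in D_s$, a contradiction.

Let $K^-$ be the set of nodes which are different from $t$ and do not have $t$ as a predecessor. This set is rich. Our model is $W=V[G][H\res K^-]$. It is an extension by a standard iteration, so cofinalities are preserved under $\GCH$. In $W$ the cardinal $\kappa$ is $\Pi^1_n$-indescribable by Corollary \ref{corollary_absolute}, and $\square_n(\kappa)$ holds by Lemma \ref{lemma_square}.

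Let $S\subseteq\kappa$ be nonreflecting in $W$. It has a $J$-name $\dot S$ for some small closed $J\subseteq K^-$. We may assume that $\Q(J)$ forces $\dot S$ to be nonreflecting, by making it name $\emptyset$ otherwise. The name node $s=\la2,J,\dot S,0\ra$ and its live child $u=\la1,s,0\ra$ belong to $K^-$. The set $D_u$ is $\Pi^1_{n-1}$-indescribable in $W$ by Corollary \ref{corollary_absolute}, and $S\cap\Tr_{n-1}(D_u)=\emptyset$ by (C4). By Lemma \ref{lemma_traces}(1), $S$ is not $\Pi^1_n$-indescribable. Thus $\Refl_n(\kappa)$ holds in $W$.

Finally, suppose $m=n+1$. The models $W$ and $V[G][H]$ have the same $V_\kappa$ and the same $\kappa^+$. So the sequence $\la A_\eta:\eta<\kappa^+\ra$ computed in $W$ satisfies its defining recursion in $V[G][H]$. Its terms are $\Pi^1_n$-indescribable there by Lemma \ref{lemma_upper_bound}, and hence in $W$ by Corollary \ref{corollary_absolute}.
\end{proof}

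\begin{proof}[Proof of Corollary \ref{corollary_strength}]
Statement (3) implies (2), and (2) implies (1). Theorem \ref{theorem_reflection} produces a model of (3) from (1). If $\kappa$ is $\Pi^1_{n+1}$-indescribable, then $V_\kappa$ is a model of $\ZFC$ and (1) by Lemma \ref{lemma_upper_bound}.
\end{proof}

\section{Questions}

\subsection{Consistency strength}
The conjecture in \cite[Section 6]{Cody} also includes a lower bound, which we have not proved.

\begin{question}
Is an $n$-reflection cardinal strictly stronger in consistency strength than a cardinal $\kappa$ which is $\kappa^+$-$\Pi^1_n$-indescribable?
\end{question}

\subsection{The least $\omega$-$\Pi^1_n$-indescribable cardinal}
Cody and Sakai \cite{CS} showed that $\Refl_1(\kappa)$ can hold at the least $\omega$-weakly compact cardinal. Our iterations are not designed to lower the orders of cardinals below $\kappa$, and we leave their question for larger $n$ open.

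\begin{question}[{\cite[Question 1]{CS}}]
For $n>1$, is it consistent that the least $\omega$-$\Pi^1_n$-indescribable cardinal $\kappa$ satisfies $\Refl_n(\kappa)$?
\end{question}

\subsection{Higher indescribability}
Lemma \ref{lemma_back_and_forth} spends one level of nodes on each quantifier block, and it relies on every second-order object being added by a small set of nodes. Transfinite formulas would require limit levels, and third-order objects need not have small support.

\begin{question}
Does Theorem \ref{theorem_main} extend to the $\Pi^1_\xi$-indescribability of \cite{BC} for $\omega\leq\xi<\kappa^+$? Do its clauses (1) and (3) have analogues for $\Pi^k_n$-indescribability with $k\geq2$?
\end{question}

\end{document}
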